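\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{{\rm GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Regular Random Sections of Convex Bodies\\ via a Minimal Mean-Width Position}
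\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman and Y.~Yifrach proved that every origin-symmetric convex body in $\R^n$ has, for each $\alpha>1/2$, a position in which random sections of codimension $k-1$ of the body and of its polar have diameter at most $P_\alpha (n/k)^\alpha$, with $P_\alpha = O((\alpha-1/2)^{-1/2})$ as $\alpha \to 1/2$. We give a short proof. We raise the radial functions of the body and of its polar to the power $1/(2\alpha)$, and choose the position which minimizes the sum of the two resulting mean widths. The minimum is estimated using its first-order condition and the three-lines lemma, and the classical low-$M^*$-estimate completes the argument. No fixed-point theorem, complexification, $\ell$-position or stochastic localization is needed.
\end{abstract}

\section{Introduction}

Let $K \subset \R^n$ be an origin-symmetric convex body, with polar $K^\circ = \{ y \; ; \; |\scalar{x,y}| \leq 1 \;\; \forall x \in K\}$. A \emph{position} of $K$ is an image $TK$ with $T \in \GL_n$. We write $B_2^n$ for the Euclidean unit ball, $G_{n,m}$ for the Grassmannian of $m$-dimensional subspaces, and $\sigma_{n,m}$ for its Haar probability measure. The letters $c,C,C'$ stand for positive universal constants.

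V.~Milman \cite{Milman-M} discovered that in a suitable position both $K$ and $K^\circ$ are covered by $e^{Cn}$ translates of $B_2^n$. Pisier \cite{Pisier-Regular} (see \cite[Chapter 7]{Pisier-Book}) extended this to all scales. For each $\alpha > 1/2$ he found a position in which, for every $k$, both bodies have \emph{some} section of codimension $k-1$ and diameter at most $P_\alpha (n/k)^\alpha$, where $P_\alpha = O((\alpha-1/2)^{-1/2})$ as $\alpha \to 1/2$. E.~Milman and Yifrach \cite[Theorem 1.1]{MY} then obtained the same bound for \emph{most} sections, in what they called an $\alpha$-regular $P$-typical-position:

\begin{theorem}[Milman--Yifrach] \label{thm:main}
Let $K \subset \R^n$ be an origin-symmetric convex body and let $\alpha > 1/2$. Then $K$ has a position $\bar K$ such that for $L = \bar K, \bar K^\circ$ and all $k = 1,\ldots,n$:
\[
\sigma_{n,n-k+1} \set{ F \in G_{n,n-k+1} \; ; \; \diam(L \cap F) > P_\alpha \brac{\frac{n}{k}}^{\alpha} } \leq e^{-ck} ,
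\]
where $P_\alpha = C \max\{1 , (\alpha - 1/2)^{-1/2}\}$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. The only result from Asymptotic Geometric Analysis which we quote is the low-$M^*$-estimate, and it enters only in the last step.

\subsection{The position}

Fix $\theta \in (0,1)$ and let
\[
\varphi(x) := |x|^{-\theta} x ~,~ \varphi(0) := 0 .
\]
This is an odd homeomorphism of $\R^n$ which preserves every linear subspace, and $|\varphi(x)| = |x|^{1-\theta}$. With $G$ a standard Gaussian vector in $\R^n$, define
\[
f_K(g) := \max_{x \in K} \scalar{g,\varphi(x)} ~,~ w_\theta(K) := \E f_K(G) .
\]
Thus $w_\theta(K)$ is the Gaussian mean width of the star body $\varphi(K)$, whose radial function is that of $K$ raised to the power $1-\theta$. We will derive Theorem \ref{thm:main} from the following statement.

\begin{theorem} \label{thm:width}
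For every origin-symmetric convex body $K \subset \R^n$ and $\theta \in (0,1)$, the function
\begin{equation} \label{eq:min}
\GL_n \ni T \mapsto w_\theta(TK) + w_\theta((TK)^\circ)
\end{equation}
attains its minimum. If $T$ is any minimizer and $\bar K = TK$, then
\[
w_\theta(\bar K) = w_\theta(\bar K^\circ) \leq \frac{1}{1-\theta} \sqrt{\frac{2n}{\theta}} .
\]
\end{theorem}

The proof concerns the matrix $A_K = \E [\nabla f_K(G) \otimes G]$, whose trace is $w_\theta(K)$. In \emph{every} position, the three-lines lemma gives $\tr(A_K A_{K^\circ}) \leq 2/\theta$. In the \emph{minimizing} position, $A_K$ and $A_{K^\circ}$ both dominate one symmetric matrix of trace $(1-\theta) w_\theta(K)$. The Cauchy--Schwarz inequality combines these two facts.

\subsection{Relation to earlier work}

The proof in \cite{MY} complexifies $K$ and uses a fixed-point theorem to find $T$ for which the complex interpolation body $[TK,B_2^n]_\theta$ is in $\ell$-position. It then invokes the Figiel--Tomczak-Jaegermann inequality \cite{FT} and Pisier's bound on the $K$-convexity constant of such a body \cite[Theorem 7.11]{Pisier-Book}.

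A second proof is contained in the recent work of Paouris and Pathak \cite{PP}. Using stochastic localization, they show that in Bobkov's maximal Gaussian measure position \cite{Bobkov}, suitably scaled, the Gaussian mean widths of $K \cap r B_2^n$ and $K^\circ \cap r B_2^n$ are at most $C \sqrt{n \log(e r^2)}$ for all $r \geq 1$. This bounds the diameters of random sections by $C\sqrt{(n/k)\log(en/k)}$. Their result is stronger than Theorem \ref{thm:main}, since one position serves all $\alpha$, and they also treat non-symmetric bodies. We do not recover these improvements. See Bizeul \cite{Bizeul} for related mean-width estimates in the isotropic position.

Several of our steps are borrowed. Lemma \ref{lem:bilinear} is a scalar, bilinear form of Pisier's $K$-convexity bound just mentioned, and the idea of its proof is his. The passage from mean width to sections, with $1-\theta = 1/(2\alpha)$, follows \cite{Pisier-Regular,MY}. The use of first-order conditions for extremal positions is classical; see \cite{Lewis,FT,GM}. What is new here, as far as we know, is the functional (\ref{eq:min}) and the way its first-order condition is used.

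\subsection{Random quotients of subspaces}

Theorem \ref{thm:main} was applied in \cite[Theorem 1.2]{MY} to obtain a random form of V.~Milman's Quotient-of-Subspace Theorem \cite{Milman-QS}. We include the short deduction for completeness. Below, $P_E$ is the orthogonal projection onto $E$, and $B_2^E = B_2^n \cap E$.

\begin{corollary}[Milman--Yifrach] \label{cor:QS}
Let $K \subset \R^n$ be an origin-symmetric convex body and let $k \in [1,n/2]$ be an integer. Choose $F$ uniformly in $G_{n,n-k+1}$, and then choose $E$ uniformly among the $(n-2k+2)$-dimensional subspaces of $F$. There is a position $\bar K$ of $K$ such that each of the bodies $M = P_E(\bar K \cap F)$ and $M = (P_F \bar K) \cap E$ satisfies, with probability at least $1 - 2e^{-ck}$,
\[
R^{-1} B_2^E \subset M \subset R B_2^E ~,~ \text{where } R = C \sqrt{\frac{n}{k} \log \frac{n}{k}} .
\]
\end{corollary}

Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:position} constructs the position and derives its first-order condition. Theorems \ref{thm:width} and \ref{thm:main} are proved in Section \ref{sec:proof}, and Corollary \ref{cor:QS} in Section \ref{sec:QS}.

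\section{Preliminaries} \label{sec:prelim}

We denote by $r(K)$ and $R(K)$ the in-radius and out-radius of $K$, so that $\diam K = 2R(K)$. Recall that $(TK)^\circ = T^{-*} K^\circ$. The matrix $u \otimes v$ has entries $u_i v_j$. For $u,v \in \C^n$ we write $u \cdot v = \sum_i u_i v_i$, with no complex conjugation.

We use the three-lines lemma in its simplest form: a bounded continuous function on a closed strip, which is holomorphic inside and has modulus at most $1$ on the two boundary lines, has modulus at most $1$ throughout.

\subsection{Hermite expansions}

Let $(H_m)$, $m \in \{0,1,2,\ldots\}^n$, be the orthonormal Hermite basis for the standard Gaussian measure. The polynomial $H_m$ has degree $|m| = \sum_i m_i$, and those of degree one are the coordinate functions. For a bounded Borel map $U : \R^n \to \C^n$, put $\widehat U(m) = \E [H_m(G) U(G)]$ and $\norm{U}_2^2 = \E |U(G)|^2$. By the Parseval identity and the Cauchy--Schwarz inequality,
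\begin{equation} \label{eq:Parseval}
\sum_m |\widehat U(m) \cdot \widehat V(m)| \leq \norm{U}_2 \norm{V}_2 .
\end{equation}
If $G'$ is an independent copy of $G$ and $\rho \in (-1,1)$, then Mehler's formula (see \cite[Chapter 4]{Janson}) reads
\begin{equation} \label{eq:Mehler}
\sum_m \rho^{|m|} \, \widehat U(m) \cdot \widehat V(m) = \E \big[ U(G) \cdot V(\rho G + \sqrt{1-\rho^2} \, G') \big] .
\end{equation}

\subsection{The low-$M^*$-estimate}

Let $\ell^*(L) = \E \max_{x \in L} \scalar{G,x}$. We need V.~Milman's low-$M^*$-estimate in the sharp form due to Pajor and Tomczak-Jaegermann \cite{PT} (see also \cite{Gordon} and \cite[Section 7.3]{AGM}). There are universal constants $C_0 \geq 1$ and $c > 0$ such that for every origin-symmetric convex body $L \subset \R^n$ and $k = 1,\ldots,n$:
\begin{equation} \label{eq:lowM}
\sigma_{n,n-k+1} \set{ F \in G_{n,n-k+1} \; ; \; R(L \cap F) > C_0 \frac{\ell^*(L)}{\sqrt{k}} } \leq e^{-ck} .
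\end{equation}

\section{A position via minimization} \label{sec:position}

The function $f_K$ is convex and Lipschitz, hence differentiable almost everywhere. For $g \neq 0$ we have $f_K(g) > 0$, so by homogeneity of $\varphi$ every $x \in K$ attaining the maximum in $f_K(g)$ lies on $\partial K$. For such an $x$, the vector $\varphi(x)$ is a subgradient of $f_K$ at $g$. Since $\varphi$ is injective, the maximizer is unique wherever $f_K$ is differentiable. We call it $X_K(g)$, so that
\[
\varphi(X_K(g)) = \nabla f_K(g) .
\]
On the remaining null set, let $X_K$ be any fixed point of $\partial K$. We obtain a Borel map $X_K : \R^n \to \partial K$. Define
\[
A_K := \E \big[ \varphi(X_K(G)) \otimes G \big] ~,~ S_K := \E \Big[ f_K(G) \, \frac{X_K(G) \otimes X_K(G)}{|X_K(G)|^2} \Big] .
\]
Both matrices are \emph{symmetric and positive semi-definite}. This is clear for $S_K$. As for $A_K$, it is the Hessian at the origin of the smooth convex function $y \mapsto \E f_K(y+G)$, as one sees by letting one derivative fall on $f_K$ and the other on the Gaussian density. Moreover, $\scalar{G,\varphi(X_K(G))} = f_K(G)$ almost surely, so
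\begin{equation} \label{eq:traces}
\tr A_K = \tr S_K = w_\theta(K) .
\end{equation}

\begin{proposition} \label{prop:position}
The function (\ref{eq:min}) attains its minimum. If $T$ is a minimizer and $\bar K = TK$, then
\begin{equation} \label{eq:balance}
A_{\bar K} - \theta S_{\bar K} = A_{\bar K^\circ} - \theta S_{\bar K^\circ} .
\end{equation}
\end{proposition}

We first compute the variation of $w_\theta$, by the usual rule for differentiating a maximum \cite{Danskin}.

\begin{lemma} \label{lem:variation}
For every symmetric matrix $H$,
\[
\frac{d}{dt}\Big|_{t=0} w_\theta(e^{tH} K) = \tr \big( H (A_K - \theta S_K) \big) .
\]
\end{lemma}
\begin{proof}
Fix a point $g \neq 0$ at which $f_K$ is differentiable. The function $\Lambda(t,x) = \scalar{g,\varphi(e^{tH}x)}$ is smooth on $\R \times (\R^n \setminus \{0\})$, and
\[
\partial_t \Lambda(0,x) = \scalar{g , H \varphi(x)} - \theta \, \frac{\scalar{Hx,x}}{|x|^2} \scalar{g,\varphi(x)} .
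\]
Let $x_t \in \partial K$ maximize $\Lambda(t,\cdot)$ over $K$. The maximizer $x_0 = X_K(g)$ is unique, so $x_t \to x_0$ as $t \to 0$ by compactness. Now
\[
\Lambda(t,x_0) - \Lambda(0,x_0) \leq f_{e^{tH}K}(g) - f_K(g) \leq \Lambda(t,x_t) - \Lambda(0,x_t) .
\]
By the mean value theorem, both outer expressions equal $t \, \partial_t \Lambda(0,x_0) + o(t)$. For $|t| \leq 1$ both are also at most $C_{K,H,\theta} |t| |g|$ in absolute value. Dominated convergence shows that the required derivative exists and equals the Gaussian average over $g$ of $\partial_t \Lambda(0,X_K(g))$, which is $\tr(H A_K) - \theta \tr(H S_K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:position}]
For an origin-symmetric convex body $L$ and $x \in L$ we have $f_L(g) \geq |\scalar{g,\varphi(x)}|$, and so
\begin{equation} \label{eq:radius}
w_\theta(L) \geq \sqrt{2/\pi} \; R(L)^{1-\theta} .
\end{equation}
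Since $R(TK) \geq r(K) \norm{T}_{op}$ and $R((TK)^\circ) \geq r(K^\circ) \norm{T^{-1}}_{op}$, both $T$ and $T^{-1}$ are bounded on each sublevel set of the continuous function (\ref{eq:min}). These sets are therefore compact, and a minimizer exists.

For symmetric $H$ we have $(e^{tH} \bar K)^\circ = e^{-tH} \bar K^\circ$, so $w_\theta(e^{tH} \bar K) + w_\theta(e^{-tH} \bar K^\circ)$ is minimal at $t=0$. By Lemma \ref{lem:variation},
\[
\tr\big(H (A_{\bar K} - \theta S_{\bar K})\big) = \tr\big(H (A_{\bar K^\circ} - \theta S_{\bar K^\circ})\big) .
\]
Taking for $H$ the difference of the two sides of (\ref{eq:balance}) shows that this difference vanishes.
\end{proof}

\section{Proof of regularity of random sections} \label{sec:proof}

The remaining ingredient holds in every position. It is an adaptation of \cite[Theorem 7.11]{Pisier-Book}, which we prove in full.

\begin{lemma} \label{lem:bilinear}
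For every origin-symmetric convex body $K \subset \R^n$,
\[
\tr(A_K A_{K^\circ}) \leq 2/\theta .
\]
\end{lemma}
\begin{proof}
For $z \in \C$, let $U_z = |X_K|^{-z} X_K$ and $V_z = |X_{K^\circ}|^{-z} X_{K^\circ}$. The functions $|X_K|$ and $|X_{K^\circ}|$ are bounded above and away from zero. Hence $\widehat{U_z}(m)$ and $\widehat{V_z}(m)$ are entire in $z$, and $\norm{U_z}_2 \norm{V_z}_2$ is bounded on vertical strips. By (\ref{eq:Parseval}), the series
\[
Q(z,\rho) := \sum_m \rho^{|m|} \, \widehat{U_z}(m) \cdot \widehat{V_z}(m)
\]
defines a holomorphic function on $\C \times \{|\rho| < 1\}$, with $|Q(z,\rho)| \leq \norm{U_z}_2 \norm{V_z}_2$. We have $|Q(z,\rho)| \leq 1$ in two cases:
\begin{enumerate}
\item[(i)] when $\Re z = 1$, because then $|U_z| = |V_z| = 1$ everywhere;
\item[(ii)] when $\Re z = 0$ and $\rho$ is real, by (\ref{eq:Mehler}), because then $|U_z(g) \cdot V_z(g')| = |\scalar{X_K(g),X_{K^\circ}(g')}| \leq 1$ for all $g,g'$.
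\end{enumerate}

If $|\Im \zeta| \leq 1$ then $|\frac12 \sin \zeta| \leq \frac12 \cosh 1 < 1$. So for each $s \in \R$ and each choice of sign, the function
\[
z \mapsto Q\big(z , \tfrac12 \sin(s \pm i z)\big)
\]
is bounded and holomorphic on the strip $0 \leq \Re z \leq 1$. By (i) and (ii) its modulus is at most $1$ on both boundary lines, and hence also at $z = \theta$. In other words,
\[
q(\zeta) := Q\big(\theta , \tfrac12 \sin \zeta\big)
\]
satisfies $|q| \leq 1$ on the lines $\Im \zeta = \pm \theta$. Since $q$ is bounded and holomorphic between these lines, $|q| \leq 1$ there too. Cauchy's estimate on the disc $|\zeta| \leq \theta$ gives $|q'(0)| \leq 1/\theta$.

Finally, $U_\theta = \varphi(X_K)$ and $V_\theta = \varphi(X_{K^\circ})$, whose Hermite coefficients of degree one are the columns of the symmetric matrices $A_K$ and $A_{K^\circ}$. Therefore $q'(0) = \frac12 \tr(A_K A_{K^\circ})$.
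\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
A minimizer exists by Proposition \ref{prop:position}. Let $D$ be the common value of the two sides of (\ref{eq:balance}). By (\ref{eq:traces}),
\[
\tr D = (1-\theta) \, w_\theta(\bar K) = (1-\theta) \, w_\theta(\bar K^\circ) .
\]
Choose an orthonormal basis which diagonalizes $A_{\bar K}$, and let $a_i, b_i, d_i$ be the diagonal entries of $A_{\bar K}, A_{\bar K^\circ}, D$ in this basis. As $A_{\bar K}, A_{\bar K^\circ}, S_{\bar K}, S_{\bar K^\circ}$ are all positive semi-definite, we have $a_i, b_i \geq 0$ and $d_i \leq \min(a_i,b_i) \leq \sqrt{a_i b_i}$. By Cauchy--Schwarz and Lemma \ref{lem:bilinear},
\[
\tr D \leq \sum_{i=1}^n \sqrt{a_i b_i} \leq \Big( n \sum_{i=1}^n a_i b_i \Big)^{1/2} = \sqrt{n \tr(A_{\bar K} A_{\bar K^\circ})} \leq \sqrt{\frac{2n}{\theta}} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
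We may assume $\alpha \leq 1$, since the position for $\alpha = 1$ serves for all larger $\alpha$. Set $\theta = 1 - \frac{1}{2\alpha}$, let $\bar K$ be given by Theorem \ref{thm:width}, and let $L$ be $\bar K$ or $\bar K^\circ$. The origin-symmetric convex body $L' = \conv \varphi(L)$ satisfies
\[
\ell^*(L') = w_\theta(L) \leq \frac{1}{1-\theta}\sqrt{\frac{2n}{\theta}} \leq 4 \sqrt{\frac{n}{2\alpha-1}} .
\]
For every subspace $F$ we have $\varphi(L \cap F) \subset L' \cap F$, so $R(L \cap F) \leq R(L' \cap F)^{2\alpha}$. Applying (\ref{eq:lowM}) to $L'$, we find that outside a subset of $G_{n,n-k+1}$ of measure at most $e^{-ck}$,
\[
\diam(L \cap F) \leq 2 \brac{\frac{16 C_0^2}{2\alpha-1} \cdot \frac{n}{k}}^{\alpha} \leq \frac{32 C_0^2}{(2\alpha-1)^{\alpha}} \brac{\frac{n}{k}}^\alpha .
\]
With $s = 2\alpha-1$ we have $s^{-\alpha} = s^{-s/2} s^{-1/2} \leq e^{1/(2e)} s^{-1/2}$, which gives the stated value of $P_\alpha$.
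\end{proof}

\begin{remark}
Symmetries of $K$ may be preserved. If $K$ is invariant under a subgroup $\mathcal{G} < O(n)$, minimize (\ref{eq:min}) only over those $T$ which commute with $\mathcal{G}$. Both sides of (\ref{eq:balance}) then commute with $\mathcal{G}$, so their difference is still an admissible choice of $H$, and the proof is unchanged. In particular, for the unit ball of a complex normed space, $T$ may be taken $\C$-linear.
\end{remark}

\begin{remark}
The classical $MM^*$-estimate is a consequence of the argument. Take $\theta = 1/(2\log(en))$ in Theorem \ref{thm:width}. For $L = \bar K, \bar K^\circ$, inequality (\ref{eq:radius}) gives $R(L)^\theta \leq C$, and hence $\ell^*(L) \leq R(L)^\theta w_\theta(L) \leq C' \sqrt{n \log(en)}$.
\end{remark}

\subsection{Comparison with the earlier arguments}

In \cite{MY}, the interpolated body has to be in $\ell$-position with respect to the same Euclidean structure that was used to interpolate it. This circular requirement is met by Brouwer's theorem and the theory of retracts, after showing that the $\ell$-position is unique, depends continuously on the body, and preserves a suitable compact set of matrices. A further symmetry argument is then needed to return from $\C^n$ to $\R^n$.

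Our proof asks for less. An $\ell$-position would make one matrix scalar, whereas we only need $A_K$ and $A_{K^\circ}$ to overlap substantially, and this is what (\ref{eq:balance}) provides. The dependence of $\varphi$ on the Euclidean structure is simply differentiated along with everything else. It produces the terms $\theta S_K$ and $\theta S_{K^\circ}$, which have a favorable sign and cost only the factor $1-\theta$. Also, the set $\varphi(K)$ is real and explicit, so complex numbers appear only in the scalar function $Q$.

The proof in \cite{PP} relies on the properties of Bobkov's position, on an It\^o computation controlling the eigenvalues of the covariance along stochastic localization, and on a martingale comparison theorem. A second martingale, built from the normals to $\partial K$, handles the polar body. None of this is needed for Theorem \ref{thm:main}, and since (\ref{eq:min}) is symmetric in $K$ and $K^\circ$, one argument treats both bodies.

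\section{Random quotients of subspaces} \label{sec:QS}

The following argument is that of \cite[Section 5]{MY}.

\begin{proof}[Proof of Corollary \ref{cor:QS}]
Apply Theorem \ref{thm:main} with $\alpha = \frac12 + \frac{1}{\log(n/k)}$. Since $n/k \geq 2$, we have $P_\alpha (n/k)^\alpha \leq R$ for a suitable constant $C$ in the definition of $R$. The subspace $F' = E \oplus F^\perp$ has dimension $n-k+1$ and a rotation-invariant law, so it is uniformly distributed. Hence, with probability at least $1 - 2e^{-ck}$,
\[
\bar K \cap F \subset R B_2^F \quad \text{and} \quad \bar K^\circ \cap F' \subset R B_2^{F'} .
\]
The first inclusion gives $P_E(\bar K \cap F) \subset R B_2^E$. By polarity, the second says that $P_{F'} \bar K \supset R^{-1} B_2^{F'}$. So each $y \in R^{-1} B_2^E$ equals $P_{F'} x$ for some $x \in \bar K$. Then $x - y \in (F')^\perp = F \cap E^\perp$, whence $x \in \bar K \cap F$ and $P_E x = y$. This proves the claim for $P_E(\bar K \cap F)$.

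The same reasoning applies to $P_E(\bar K^\circ \cap F)$, whose polar in $E$ is $(P_F \bar K) \cap E$.
\end{proof}

\end{document}
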